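\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sF{{\cal F}} \def\sG{{\cal G}} \def\sL{{\cal L}}
\def\bR{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\1{{\bf 1}} \def\K{{\bf K}} \def\bS{{\bf S}}
\def\<{\langle} \def\>{\rangle}
\def\wt{\widetilde} \def\eps{\varepsilon}
\def\Re{{\rm Re}\,}

\begin{document}

\title{\Large\bf The optimal class of perturbations for $L^p$-independence of spectral bounds of generalized non-local Feynman-Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a symmetric Markov process on a Lusin space. We determine exactly which Kato class measures can replace the Green-tight ones in Z.-Q. Chen's theorem on the $L^p$-independence of spectral bounds of generalized non-local Feynman-Kac semigroups. As a consequence, we characterize the processes whose spectral bounds are independent of $p$ under every Kato class perturbation, and show that for these processes the whole spectrum is independent of $p$.
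\end{abstract}

\section{Introduction}

The growth rate of a symmetric Feynman-Kac semigroup on $L^2$ is given by a variational formula, while its growth rate on $L^\infty$ governs the exponential moments of the underlying additive functional. It is therefore useful to know when the two rates agree.

Let $X$ be an $m$-symmetric Borel standard process on a Lusin space $E$, with lifetime $\zeta$. Let $u$ be a bounded function in its extended Dirichlet space, $\mu$ a signed smooth measure and $F$ a bounded symmetric function on $E\times E$ that vanishes on the diagonal. Put
\begin{equation}\label{e:1.1}
A_t=N^u_t+A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s),
\end{equation}
where $N^u$ is the zero energy part of $u(X_t)-u(X_0)$ and $A^\mu$ is the continuous additive functional with Revuz measure $\mu$. The generalized non-local Feynman-Kac semigroup and its $L^p$-spectral bound are
\begin{equation}\label{e:1.2}
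T^A_tf(x)=\E_x\big[e^{A_t}f(X_t);\,t<\zeta\big],\qquad
\lambda_p(A)=-\lim_{t\to\infty}\frac1t\log\|T^A_t\|_{p,p}.
\end{equation}
For irreducible $X$ with a Green function, Chen \cite[Theorem 4.2]{C3} proved that
\begin{equation}\label{e:1.3}
\lambda_\infty(A)\ge\min\{\lambda_2(A),0\}
\end{equation}
if the measures associated with $u$, $\mu$ and $F$ are Green-tight for the $1$-subprocess of $X$. Thus $\lambda_p(A)$ is independent of $p$ when $\lambda_2(A)\le0$. By \cite[Theorems 4.1 and 4.3]{C3}, this sign condition is not needed if $m$ is finite and the semigroup of $X$ is eventually ultracontractive, or if $m$ itself is Green-tight.

Green-tightness forces the perturbation to vanish at infinity, and so it excludes periodic potentials, for example. In this paper we find the condition that is both necessary and sufficient. Call a positive Kato class measure $\nu$ {\em slow} if, for every $\eps>0$, every $f\in L^1(\nu)$ has a majorant $w\in L^1(\nu)$, $w\geq|f|$, such that
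\begin{equation}\label{e:1.4}
\E_x\Big[\int_0^\zeta e^{-t}\big(w(X_t)-w(x)\big)^+\,dA^\nu_t\Big]\le\eps\,w(x)
\qquad\hbox{for $\nu$-a.e. }x .
\end{equation}
We show in Theorem \ref{T:4.1} that {\em \eqref{e:1.3} holds for all perturbations dominated by a multiple of $\nu$ if and only if $\nu$ is slow}. Slowness is also equivalent to the validity of
\begin{equation}\label{e:1.5}
\lambda_p(A)=\min\{\lambda_2(A),\ \lambda_p(A-A^\nu)\},\qquad 1\le p\le\infty,
\end{equation}
for all Kato class perturbations $A$, and to the $p$-independence of the spectra of the generators in the half-plane $\Re z>-\lambda_\infty(A-A^\nu)$. The case $\nu=m$ gives Theorem \ref{T:4.3}: {\em either $m$ is slow, and then the spectral bound and the whole spectrum are independent of $p$ for every Kato class perturbation, or $\lambda_\infty<\lambda_2$ for some bounded potential.}

Green-tight measures are slow, and the three theorems of \cite{C3} are special cases of ours. We assume no irreducibility, transience, absolute continuity or Feller property. The measure $m$ is slow in both examples of \cite{C3}, namely stable-like processes on $d$-sets and uniformly elliptic diffusions. For these, neither Green-tightness nor the sign condition is needed.

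For general symmetric Markov processes, $L^p$-independence was first studied by Takeda \cite{T1,T2} by means of large deviations. His method was extended to jump functionals in \cite{TT,Taw} and to zero energy functionals in \cite{DKK}. Chen \cite{C2,C3} used gaugeability \cite{C1} instead. Chen, Kim and Kuwae \cite{CKK} took that method further, relaxing the conditions on the measures and removing irreducibility and the boundedness of $u$. This line of work relies on some form of tightness of the process or of the perturbation. A second line uses the geometry of the state space. Simon \cite{Si} treated the spectral bound, and Hempel and Voigt \cite{HV} the spectrum, of Schr\"odinger operators on $\bR^n$. Sturm \cite{St} treated manifolds of uniformly subexponential volume growth with Ricci curvature bounded below. Recently Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW} proved the $L^p$-independence of the spectral bound for symmetric L\'evy processes having square integrable densities at large times, killed outside an open set and by a nonnegative locally bounded potential. The hypotheses on the process and on the class of perturbations in these works are sufficient conditions, whereas \eqref{e:1.4} is a characterization.

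We use neither Girsanov transforms nor gauge theorems. A Birman-Schwinger argument reduces the problem to one about a single symmetric kernel. For sufficiency we conjugate that kernel by slowly varying weights. This idea is familiar from \cite{HV,St}; here the weight depends on the function to be estimated, as in the extrapolation method of Rubio de Francia \cite{RF}. The main work is the necessity. It combines the Donsker-Varadhan variational principle \cite{DV}, a Baire category argument and a nonlinear resolvent equation that produces the weights. We state results about \eqref{e:1.1} for bounded $u$. Unbounded $u$ are covered by \eqref{e:1.5} and Theorem \ref{T:4.3} only when the moment condition \eqref{e:3.1} holds.

Section \ref{S:2} gives the setting and characterizes slow kernels. Section \ref{S:3} reduces generalized Feynman-Kac semigroups to symmetric kernels. The main results are proved in Section \ref{S:4}, and Section \ref{S:5} contains examples.

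\section{Kato classes and slow kernels}\label{S:2}

Throughout, $m$ is a $\sigma$-finite Borel measure of full support on the Lusin space $E$, and $X$ is an $m$-symmetric Borel standard process. Our terminology follows \cite{CF,FOT}. Additive functionals may have exceptional sets. In each statement we delete a properly exceptional set outside which the functionals involved are defined, and $\sup_x$ refers to what remains. Smooth measures do not charge such a set. All $L^\infty$-norms are essential suprema.

For a positive smooth measure $\nu$ with positive continuous additive functional $A^\nu$, put $G_1\nu(x)=\E_x\int_0^\zeta e^{-t}dA^\nu_t$. Note that $A^m_t=t\wedge\zeta$.

\begin{defn}\label{D:2.1}
{\rm (i)} The Kato class $\K(X)$ consists of the positive smooth measures $\nu$ with $\lim_{t\to0}\sup_x\E_x[A^\nu_t]=0$.

{\rm (ii)} A measure $\nu\in\K(X)$ is Green-tight, written $\nu\in\K_\infty(X^{(1)})$, if for every $\eps>0$ there are a set $K$ with $\nu(K)<\infty$ and $\delta>0$ such that $\sup_xG_1(\1_{K^c\cup B}\,\nu)(x)<\eps$ whenever $B\subset K$ and $\nu(B)<\delta$.
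\end{defn}

For $\nu\in\K(X)$ the function $G_1\nu$ is bounded, and by Khas'minskii's lemma
\begin{equation}\label{e:2.1}
\sup_x\E_x\big[\exp(cA^\nu_t)\big]<\infty\qquad\hbox{for all }c,t>0.
\end{equation}

Let $\nu\ne0$ be a $\sigma$-finite measure on $E$. A {\em symmetric kernel} on $(E,\nu)$ is a positive kernel $P(x,dy)$ such that $P1\in L^\infty(\nu)$ and the measure $\nu(dx)P(x,dy)$ is symmetric. It acts on each $L^p(\nu)$ with norm at most $\|P1\|_\infty$. For measurable $k$ on $E\times E$ and $w\ge0$ on $E$, write
$$
P[k]f(x)=\int_Ek(x,y)f(y)P(x,dy),\qquad Dw(x)=\int_E\big(w(y)-w(x)\big)^+P(x,dy).
$$
The map $D$ is subadditive and positively homogeneous, and $Dw\le Pw$. We denote the spectral radius on $L^p$ by $r_p$, and the set of Borel functions bounded between two positive constants by $\sG$. For $\nu\in\K(X)$, the formula $G^\nu f=G_1(f\nu)$ defines a symmetric kernel on $(E,\nu)$; this standard fact is also a case of Lemma \ref{L:3.2}.

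\begin{defn}\label{D:2.2}
A symmetric kernel $P$ is slow if for every $\eps>0$ and $f\in L^1(\nu)$ there is $w\in L^1(\nu)$ with $w\ge|f|$ and $Dw\le\eps w$ a.e. The class $\bS(X)$ of slow measures consists of $0$ and of all $\nu\in\K(X)$ for which $G^\nu$ is slow.
\end{defn}

Positive multiples of slow kernels and of slow measures are slow. Since $\nu$ is $\sigma$-finite, we can always take $w>0$. We will use the following fact about a closed densely defined operator $T$:
\begin{equation}\label{e:2.2}
\hbox{if $z$ is a boundary point of the spectrum $\sigma(T)$, then $z-T$ is not surjective.}
\end{equation}
It holds because such a point is an approximate eigenvalue of the adjoint.

\begin{lemma}\label{L:2.3}
Let $P$ be slow and let $k$ be a bounded complex function with $k(x,y)=k(y,x)$. If $z-P[k]$ is invertible on $L^2(\nu)$, then it is surjective on $L^1(\nu)$. Consequently $r_p(P[k])\le r_2(P[k])$ for all $p\in[1,\infty]$.
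\end{lemma}

\pf We may assume $|k|\le1$ and $P1\le1$. Choose $\eps>0$ with $2\sqrt\eps\,\|(z-P[k])^{-1}\|_{2,2}<1$. Given $f\in L^1$, take $w>0$ as in Definition \ref{D:2.2}. Put $\phi=\sqrt w$ and $s(x,y)=(\phi(y)/\phi(x)-1)^+$. Since $s(x,y)^2\le(w(y)/w(x)-1)^+$, we have $P[s^2]1\le\eps$. By the Cauchy-Schwarz inequality $|P[s]g|^2\le\eps P|g|^2$, so $P[s]$ and its adjoint have norm at most $\sqrt\eps$ on $L^2$. As $|\phi(y)/\phi(x)-1|\le s(x,y)+s(y,x)$,
$$
\big\|\phi^{-1}P[k]\phi-P[k]\big\|_{2,2}\le2\sqrt\eps .
$$
Hence $z-\phi^{-1}P[k]\phi$ is invertible on $L^2$, and it maps some $g\in L^2$ to $f/\phi\in L^2$. Then $\phi g\in L^1$ and $(z-P[k])(\phi g)=f$. Now \eqref{e:2.2} gives $r_1(P[k])\le r_2(P[k])$. The other values of $p$ follow by duality and interpolation. \qed

\begin{thm}\label{T:2.4}
For a symmetric kernel $P$ on $(E,\nu)$ the following are equivalent.
\begin{description}
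\item{\rm (i)} $P$ is slow.
\item{\rm (ii)} If $p\in[1,\infty]$, $k\ge0$ is symmetric and $P[k^q]$ is bounded on $L^p(\nu)$ for some $q>1$, then $r_p(P[k])=r_2(P[k])$.
\item{\rm (iii)} $r_\infty(VP)\le r_2(VP)$ for every $V\in\sG$.
\end{description}
In this case $P[k]$ is slow whenever $k\ge0$ is symmetric and $P[k^q]1\in L^\infty(\nu)$ for some $q>1$.
\end{thm}

\pf (i)$\Rightarrow$(ii). Since $k\le1+k^q$, the operator $P[k]$ is bounded on $L^p$, and $r_2(P[k])\le r_p(P[k])$ by duality and interpolation. For $M\ge1$ put $k_M=k\wedge M$ and $k'_M=k+M^{1-q}k^q$. Then $k\le k_M^{1-1/q}(k_M')^{1/q}$. As in Kingman's convexity theorem \cite{Ki}, H\"older's inequality gives $P[k]^nf\le(P[k_M]^nf)^{1-1/q}(P[k'_M]^nf)^{1/q}$ for $f\ge0$. By Lemma \ref{L:2.3} and $k_M\le k$,
$$
r_p(P[k])\le r_p(P[k_M])^{1-1/q}\,r_p(P[k'_M])^{1/q}\le r_2(P[k])^{1-1/q}\,r_p(P[k'_M])^{1/q}.
$$
As $M\to\infty$, $P[k'_M]\to P[k]$ in operator norm on $L^p$. The spectral radius is upper semicontinuous, so $r_p(P[k])\le r_2(P[k])$.

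(ii)$\Rightarrow$(iii). Take $k(x,y)=\sqrt{V(x)V(y)}$, for which $P[k]$ is similar to $VP$. Using $\sqrt{V(x)V(y)}\,k(x,y)$ instead shows that the kernel $P[k]$ of the last assertion also satisfies (iii). So that assertion follows from the remaining implication.

(iii)$\Rightarrow$(i). We may assume $P1\le1/2$. Then $Q=\sum_{n\ge0}P^n=(I-P)^{-1}$ is a symmetric kernel, and it is a positive definite operator on $L^2$. All functions below are real.

\smallskip
{\em Step 1. If $W\in L^\infty$ and $\<\phi,Q\phi\>\le\int W\phi^2d\nu$ for all $\phi\in L^2$, then for every $\delta>0$ there is $g\in\sG$ with $Qg\le(W+\delta)g$.}

Testing with indicator functions gives $W\ge1$. Inversion reverses the order of positive definite operators, so $P\le1-W^{-1}$ as quadratic forms. Let $0<\tau<1/\|W\|_\infty$ and $Z=1-W^{-1}+\tau$. The self-adjoint operator $Z^{-1/2}PZ^{-1/2}$ preserves positivity and is at most $1-\tau/\|Z\|_\infty$ as a form. Hence $r_2(Z^{-1}P)<1$. By (iii), $h=\sum_{n\ge0}(Z^{-1}P)^n1$ is bounded. Clearly $h\ge1$ and $Ph\le Zh$. Thus $g=(I-P)h\ge(W^{-1}-\tau)h$ has a version in $\sG$, and $Qg=h\le(W^{-1}-\tau)^{-1}g$. It remains to take $\tau$ small.

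\smallskip
{\em Step 2. If $B$ is a kernel with $0\le B\le cQ$ for some $c>0$, then $r_\infty(B)\le\|B\|_{2,2}$.}

Assume $c=1$ and put $r=r_\infty(B)$. Consider the set of $v\in L^\infty$ such that $v\ge Bh/h$ for some $h\in\sG$. It is convex, because $Bh/h$ is a convex function of $\log h$. It is disjoint from the open convex set $\{v:{\rm ess\,sup}\,v<r\}$, because $Bh\le ah$ with a constant $a$ implies $r\le a$. The Hahn-Banach theorem gives a positive linear functional $\omega$ on $L^\infty$ with
$$
\omega(1)=1\qquad\hbox{and}\qquad\omega(Bh/h)\ge r\quad\hbox{for all }h\in\sG.
$$
Let $J=\inf_{g\in\sG}\omega(Qg/g)$. Given $\delta>0$, choose $h\in\sG$ with $\omega(Qh/h)\le J+\delta$. For $\phi=h\psi\in L^2$, symmetry gives
$$
e(\phi):=\int\frac{Qh}h\phi^2d\nu-\<\phi,Q\phi\>
=\frac12\iint(\psi(x)-\psi(y))^2h(x)h(y)\,Q(x,dy)\nu(dx).
$$
For $0<t<1$ we have $(1-t)\psi(x)^2\le\psi(x)\psi(y)+(4t)^{-1}(\psi(x)-\psi(y))^2$. Integrate this against $h(x)h(y)B(x,dy)\nu(dx)$ and use $B\le Q$ to get
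$$
(1-t)\int\frac{Bh}h\phi^2d\nu\le\|B\|_{2,2}\|\phi\|_2^2+\frac1{2t}\,e(\phi).
$$
This says that the hypothesis of Step 1 holds for
$$
W=\frac{Qh}h-2t(1-t)\frac{Bh}h+2t\|B\|_{2,2}.
$$
Therefore $J\le\omega(W)\le J+\delta-2t(1-t)r+2t\|B\|_{2,2}$. Letting $\delta\to0$ gives $(1-t)r\le\|B\|_{2,2}$, and we let $t\to0$.

\smallskip
{\em Step 3. A uniform resolvent bound on small sets.}

For measurable $\theta:E\times E\to[0,1]$ define
$$
\Phi_\theta f(x)=f(x)+\int_E\theta(x,y)\big(f(y)-f(x)\big)P(x,dy).
$$
This operator is positive, $\Phi_\theta1=1$ and $\|\Phi_\theta\|_{1,1}\le2$. Its adjoint is a kernel $B$ with $0\le B\le I+P$, so $B^n\le2^nQ$. Also $\|B^n\|_{1,1}=1$. Step 2 and interpolation give $r_\infty(B)^n\le\|B^n\|_{2,2}\le\|B^n\|_{\infty,\infty}^{1/2}$. Taking $n$-th roots and letting $n\to\infty$, we get $r_1(\Phi_\theta)=r_\infty(B)\le1$.

Fix $\eps>0$ and put $\kappa=1+\eps$. We have shown that $\Sigma(\theta)=\sum_{n\ge0}\kappa^{-n-1}\|\Phi_\theta^n\|_{1,1}$ is finite for every $\theta$. Let $\nu_0\le\nu$ be a finite measure equivalent to $\nu$. The functions $\theta$ form a closed subset of $L^1(\nu_0(dx)P(x,dy))$, hence a complete metric space. By dominated convergence, $\theta\mapsto\Phi_\theta$ is continuous for the strong operator topology on $L^1(\nu)$. So $\Sigma$ is lower semicontinuous. By Baire's theorem, $\Sigma$ is bounded by a constant $C$ on some ball, with center $\theta_0$ and radius $\rho>0$, say.

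Let $\theta$ be arbitrary and let $Y\subset E$ satisfy $\nu_0(Y)<\rho$. The function $\theta'$ equal to $\theta$ on $Y\times E$ and to $\theta_0$ elsewhere lies in the ball, and $0\le\1_Y\Phi_\theta\le\Phi_{\theta'}$. Hence
\begin{equation}\label{e:2.3}
\big\|(\kappa-\1_Y\Phi_\theta)^{-1}\big\|_{1,1}\le C\qquad\hbox{for all $\theta$, whenever }\nu_0(Y)<\rho.
\end{equation}

{\em Step 4. Construction of the weight.}

The map $\Phi w=w+Dw$ can be written as
$$
\Phi w(x)=(1-P1(x))w(x)+\int_E\max\{w(x),w(y)\}P(x,dy).
$$
It is order preserving and does not increase $L^\infty$-distances. So for $0\le f\in L^1\cap L^\infty$ the equation
\begin{equation}\label{e:2.4}
\kappa w=\Phi w+f,\qquad\hbox{that is,}\qquad\eps w=Dw+f,
\end{equation}
has a unique bounded solution $w=w_f\ge0$, and $w_f$ increases with $f$. With $\theta=\1_{\{w(y)>w(x)\}}$ we have $\Phi w=\Phi_\theta w$, and therefore
\begin{equation}\label{e:2.5}
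w=\kappa^{-n}\Phi_\theta^nw+\sum_{j=0}^{n-1}\kappa^{-j-1}\Phi_\theta^jf .
\end{equation}
The first term tends to zero uniformly and $\Sigma(\theta)<\infty$, so $w\in L^1$.

We claim that $\|w\|_1\le C'\|f\|_1$ with $C'$ independent of $f$. By homogeneity assume $\|w\|_1=1$. The set $Y=\{w>2/\rho\}$ has $\nu_0(Y)<\rho$. If $x\in Y$ and $\theta(x,y)=1$, then $y\in Y$. Hence $(\kappa-\1_Y\Phi_\theta)(\1_Yw)=\1_Yf$, and \eqref{e:2.3} gives $\|\1_Yw\|_1\le C\|f\|_1$. Fix a set $K$, independent of $f$, with $\nu(K)<\infty$ and $\nu_0(K^c)<\rho$. Inserting $w\le2/\rho+\1_Yw$ on the right of \eqref{e:2.5} gives
$$
\|\1_Kw\|_1\le(2/\rho)\kappa^{-n}\nu(K)+2^n(C+1)\|f\|_1 .
$$
Next, $(\kappa-\1_{K^c}\Phi_\theta)(\1_{K^c}w)=\1_{K^c}(f+\Phi_\theta(\1_Kw))$. By \eqref{e:2.3} again, $\|\1_{K^c}w\|_1\le C\|f\|_1+2C\|\1_Kw\|_1$. Thus
$$
1\le C\|f\|_1+(2C+1)\big((2/\rho)\kappa^{-n}\nu(K)+2^n(C+1)\|f\|_1\big).
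$$
Choosing $n$ with $(2C+1)(2/\rho)\kappa^{-n}\nu(K)\le1/2$ proves the claim.

Finally let $f\in L^1$ be arbitrary. By the claim, $w_{|f|\wedge n}$ increases to some $w\in L^1$. By \eqref{e:2.4} and Fatou's lemma, $Dw+|f|\le\eps w$. So $\eps w$ is a weight as required in Definition \ref{D:2.2}. \qed

\section{Generalized Feynman-Kac semigroups}\label{S:3}

Let ${\sf R}_t$ denote time reversal of the path on $[0,t]$, defined on $\{t<\zeta\}$. It preserves $\P_m$ on $\sF_t\cap\{t<\zeta\}$. An additive functional $A$ is {\em even} if, for each $t$, $A_t\circ{\sf R}_t=A_t$ $\P_m$-a.e. on $\{t<\zeta\}$. Positive continuous additive functionals are even. So is the zero energy part $N^u$ in Fukushima's decomposition $u(X_t)-u(X_0)=M^u_t+N^u_t$ of a quasi-continuous $u$ in the extended Dirichlet space $\sF_e$. See \cite{Fi,CZ,CFKZ} for these facts.

We call a real additive functional $A$, right continuous with left limits on $[0,\zeta)$, {\em admissible} if it is even and
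\begin{equation}\label{e:3.1}
\sup_x\E_x\Big[\sup_{t\le1,\ t<\zeta}e^{qA_t}\Big]<\infty\qquad\hbox{for some }q>1 .
\end{equation}
We abbreviate $A+A^\mu$ to $A+\mu$, and $A^\mu$ to $\mu$ when it is used as a perturbation. By \eqref{e:2.1} and H\"older's inequality, $A+\mu$ is admissible if $A$ is admissible and $\mu^+\in\K(X)$.

For admissible $A$, define $T^A_t$ and $\lambda_p(A)$ by \eqref{e:1.2}. Thus $T^0_t$ is the semigroup of $X$. Each $T^A_t$ is a symmetric kernel on $(E,m)$, and $T^A_t1$ is bounded uniformly in $t\le1$. For $f\in L^1(m)$, time reversal and dominated convergence give
$$
\|T^A_tf-T^0_tf\|_1\le\int_E|f(x)|\,\E_x\big[|e^{A_t}-1|;\,t<\zeta\big]m(dx)\to0\qquad\hbox{as }t\to0.
$$
So $T^A_t$ is strongly continuous on $L^1(m)$, and hence on $L^p(m)$ for all $p<\infty$. Let $\sL^A_p$ be its generator, and let $\sL^A_\infty$ be the adjoint of $\sL^A_1$. By duality and interpolation,
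$$
-\infty<\lambda_\infty(A)=\lambda_1(A)\le\lambda_p(A)\le\lambda_2(A)<\infty .
$$
Also $\lambda_p(A-cm)=\lambda_p(A)+c$. For admissible $A$ and $A'$, H\"older's inequality gives
\begin{equation}\label{e:3.2}
\lambda_p\big((1-s)A+sA'\big)\ge(1-s)\lambda_p(A)+s\lambda_p(A'),\qquad0\le s\le1.
\end{equation}
By a theorem of Weis \cite{W}, the growth bound of a positive strongly continuous semigroup on $L^p$, $1\le p<\infty$, is the supremum of the real parts of the spectrum of its generator. Hence
\begin{equation}\label{e:3.3}
-\lambda_p(A)=\sup\{\Re z:\ z\in\sigma(\sL^A_p)\},\qquad1\le p\le\infty.
\end{equation}

Let $(N,H)$ be a L\'evy system of $X$ and put $\mu_F(dx)=\big(\int_EF(x,y)N(x,dy)\big)\mu_H(dx)$, where $\mu_H$ is the Revuz measure of $H$. Let $\mu_{\<u\>}$ be the Revuz measure of $\<M^u\>$. By a {\em triple} $(u,\mu,F)$ we mean a bounded $u\in\sF_e$, a signed smooth measure $\mu$, and a bounded symmetric Borel function $F$, zero on the diagonal and off $E\times E$, with $\mu_{|F|}$ smooth. Its functional is \eqref{e:1.1}, and we set
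$$
\nu_+=\mu_{\<u\>}+\mu^++\mu_{F^+},\qquad\nu_-=\mu^-+\mu_{F^-}.
$$

\begin{lemma}\label{L:3.1}
Let $A$ be the functional of a triple with $\nu_+\in\K(X)$. For every $q\ge1$, $qA$ is admissible and there is $c>0$ with $\lambda_\infty(qA-c\nu_+)\ge0$.
\end{lemma}

\pf The functional $A$ is even because $F$ is symmetric. The martingale
$M_t=-M^u_t+\sum_{s\le t}F^+(X_{s-},X_s)-A^{\mu_{F^+}}_t$
has bounded jumps, and $\<M\>\le2\<M^u\>+2\|F\|_\infty A^{\mu_{F^+}}$. Since the jumps are bounded, $Z=\exp(qM-c_0\<M\>)$ is a supermartingale for some constant $c_0$. On $\{t<\zeta\}$ we have $A_t\le2\|u\|_\infty+M_t+A^{\nu_+}_t$. So for some $c$,
$$
e^{qA_t}\le e^{2q\|u\|_\infty}Z_t\exp(cA^{\nu_+}_t).
$$
The maximal inequality $\P_x(\sup_tZ_t>a)\le1/a$ gives $\E_x[\sup_tZ_t^{1/2}]\le2$. Taking fourth roots above and using the Cauchy-Schwarz inequality and \eqref{e:2.1}, we get the bound in \eqref{e:3.1} with exponent $q/4$. As $q$ is arbitrary, all positive multiples of $A$ are admissible. The display also shows that $T_t^{qA-c\nu_+}1\le e^{2q\|u\|_\infty}$ for all $t$. \qed

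For admissible $A$ and $\eta\in\K(X)$, define the kernel, possibly of infinite mass,
$$
U^A_\eta f(x)=\E_x\Big[\int_0^\zeta e^{A_t}f(X_t)\,dA^\eta_t\Big].
$$
Thus $U^A_m=\int_0^\infty T^A_t\,dt$ and $U^{-m}_\eta=G^\eta$.

\begin{lemma}\label{L:3.2}
The measure $\eta(dx)U^A_\eta(x,dy)$ is symmetric.
\end{lemma}

\pf Let $\psi=G_1m>0$. For Borel $f,g\ge0$ put
$$
I(f,g)=\int_0^\infty e^{-T}\,\E_m\Big[\iint_{0<s<t<T}e^{A_t-A_s+t-s}\,\frac f\psi(X_s)\,\frac g\psi(X_t)\,dA^\eta_s\,dA^\eta_t;\ T<\zeta\Big]dT .
$$
The map ${\sf R}_T$ reverses the increments of the even functionals $A$ and $A^\eta$, and $dA^\eta$ does not charge the countably many jump times. Hence $I(f,g)=I(g,f)$. The Markov property at $t$ replaces $\int_t^\zeta e^{-T}dT$ by $e^{-t}\psi(X_t)$. Then the Markov property at $s$ and the Revuz formula $\E_m\int_0^\zeta e^{-s}h(X_s)dA^\eta_s=\int h\psi\,d\eta$ give $I(f,g)=\int fU^A_\eta g\,d\eta$. \qed

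Let $c\ge0$ be a bounded Borel function. Expanding $\exp(A^{c\eta}_t)$ in iterated integrals and using the Markov property gives
\begin{equation}\label{e:3.4}
U^{A+c\eta}_\eta=\sum_{n\ge0}(U^A_\eta c)^nU^A_\eta .
\end{equation}
If $c$ is bounded and complex, and $U^A_\eta1$ and $U^{A+(\Re c)\eta}_\eta1$ are in $L^\infty(\eta)$, the Markov property and Fubini's theorem give
\begin{equation}\label{e:3.5}
U^{A+c\eta}_\eta-U^A_\eta=U^A_\eta\,c\,U^{A+c\eta}_\eta=U^{A+c\eta}_\eta\,c\,U^A_\eta .
\end{equation}

Given $\nu\in\K(X)$, we write from now on
$$
\eta=m+\nu,\qquad m=a\eta,\qquad\nu=b\eta,\qquad 0\le a,b\le1 .
$$
Then $U^A_m=U^A_\eta a$ and $U^A_\nu=U^A_\eta b$. The natural maps from $L^p(\eta)$ to $L^p(m)$ and to $L^p(\nu)$ are contractions. So are the multiplications $a:L^p(m)\to L^p(\eta)$ and $b:L^p(\nu)\to L^p(\eta)$.

\begin{lemma}\label{L:3.3}
Let $A$ be admissible, $\nu\in\K(X)$ and $p\in[1,\infty]$.
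\begin{description}
\item{\rm (i)} $\lambda_p(A)>0$ if and only if $U^A_\eta$ is bounded on $L^p(\eta)$. In that case $U^A_\nu$ is bounded on $L^p(\nu)$.
\item{\rm (ii)} If $\lambda_p(A)>0$, then $\lambda_p(A+\nu)>0$ if and only if $r_p(U^A_\nu)<1$.
\item{\rm (iii)} If $\lambda_p(A)>0$, then $U^A_\nu=G^\nu[k]$, where $k\ge0$ is symmetric and $G^\nu[k^q]$ is bounded on $L^p(\nu)$ for some $q>1$.
\end{description}
\end{lemma}

\pf By symmetry the case $p=\infty$ follows from the case $p=1$, so let $p<\infty$. Write $U=U^A_\eta$.

(i) If $U$ is bounded on $L^p(\eta)$, then $U^A_\nu$ is bounded on $L^p(\nu)$ and $U^A_m$ on $L^p(m)$. For $\Re z>0$ the Laplace transform of $T^A_t$ is dominated by $U^A_m$. So the resolvent of $\sL^A_p$ exists and is uniformly bounded in that half-plane, and $\lambda_p(A)>0$ by \eqref{e:3.3}.

Conversely let $\lambda_p(A)>0$. Then $U^A_m$ is bounded on $L^p(m)$, so $aUa$ is bounded on $L^p(\eta)$. By \eqref{e:3.1}, \eqref{e:2.1} and H\"older's inequality, $\E_x\int_0^{1\wedge\zeta}e^{A_t}dA^\eta_t$ is bounded in $x$. By the Markov property, $W=U^{A-\beta m}_\eta$ has $W1$ bounded for large $\beta$, and so $W$ is bounded on $L^p(\eta)$. By \eqref{e:3.4},
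$$
U=\sum_{n\ge0}(\beta Wa)^nW=W+\beta WaW+\beta^2W(aUa)W,
$$
which is bounded on $L^p(\eta)$.

(ii) By (i), $K=U^A_\nu=Ub$ is bounded from $L^p(\nu)$ to $L^p(\eta)$. By \eqref{e:3.4},
$$
U^{A+\nu}_\eta=U+K\Big(\sum_{n\ge0}K^n\Big)U,\qquad U^{A+\nu}_\nu=\sum_{n\ge1}K^n .
$$
So by (i), $\lambda_p(A+\nu)>0$ if and only if the positive kernel $\sum_{n\ge0}K^n$ is bounded on $L^p(\nu)$. This holds if $r_p(K)<1$. Conversely, if it holds, then $(z-K)^{-1}$ exists and is uniformly bounded for $|z|>1$, so $r_p(K)<1$.

(iii) The image of the measure $\nu(dx)\,\P_x(d\omega)\,e^{-t}dA^\nu_t(\omega)$ under $(X_0,X_t)$ is the $\sigma$-finite measure $\nu(dx)G^\nu(x,dy)$. Let $k$ be the conditional expectation of $e^{A_t+t}$ given $(X_0,X_t)$. Then $U^A_\nu=G^\nu[k]$, and $k$ can be taken symmetric by Lemma \ref{L:3.2}. Jensen's inequality gives $G^\nu[k^q]\le U_\nu^{qA+(q-1)m}$. By \eqref{e:3.1} and \eqref{e:3.2}, the function $q\mapsto\lambda_p(qA)$ is finite and concave near $1$, hence continuous there. So $\lambda_p(qA+(q-1)m)>0$ for some $q>1$, and (i) applies. \qed

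\section{$L^p$-independence of spectral bounds}\label{S:4}

The following is our main result.

\begin{thm}\label{T:4.1}
For $\nu\in\K(X)$ the following are equivalent.
\begin{description}
\item{\rm (a)} $\nu\in\bS(X)$.
\item{\rm (b)} $\lambda_p(A)=\min\{\lambda_2(A),\lambda_p(A-\nu)\}$ for every admissible $A$ and every $p\in[1,\infty]$.
\item{\rm (c)} If $A$ is the functional of a triple with $\nu_+\le C\nu$ for some constant $C$, then $\lambda_p(A)\ge\min\{\lambda_2(A),\lambda_p(0)\}$ for every $p\in[1,\infty]$.
\item{\rm (d)} $\lambda_\infty(V\nu)\ge\min\{\lambda_2(V\nu),0\}$ for every bounded Borel function $V\ge0$.
\item{\rm (e)} For every admissible $A$, the set $\sigma(\sL^A_p)\cap\{\Re z>-\lambda_\infty(A-\nu)\}$ is independent of $p\in[1,\infty]$.
\end{description}
\end{thm}

\pf (a)$\Rightarrow$(b). The inequality $\le$ is clear. Since we can add multiples of $m$ to $A$, it suffices to show that $\lambda_p(A)>0$ when $\lambda_2(A)>0$ and $\lambda_p(A-\nu)>0$. Put $K=U^{A-\nu}_\nu$. Lemma \ref{L:3.3}(ii) gives $r_2(K)<1$. Lemma \ref{L:3.3}(iii) and Theorem \ref{T:2.4} give $r_p(K)=r_2(K)$. By Lemma \ref{L:3.3}(ii) again, $\lambda_p(A)>0$.

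(b)$\Rightarrow$(c). Fix $p$. Since $\lambda_2(A-n\nu)\ge\lambda_2(A)$, iterating (b) gives $\lambda_p(A)=\min\{\lambda_2(A),\lambda_p(A-n\nu)\}$ for all $n\ge1$. Let $q>1$. By Lemma \ref{L:3.1}, $\lambda_p(q(A-n\nu))\ge0$ for large $n$. Then \eqref{e:3.2} gives $\lambda_p(A-n\nu)\ge(1-1/q)\lambda_p(0)$. Now let $q\to\infty$.

(c)$\Rightarrow$(d). Take $p=\infty$ and note that $\lambda_\infty(0)\ge0$.

(d)$\Rightarrow$(a). Let $V\in\sG$. We apply Lemma \ref{L:3.3}(ii) to the functional $-m$ and the measure $V\nu$. Here $\lambda_p(-m)\ge1$, $U^{-m}_{V\nu}=G^\nu V$, and $L^p(V\nu)=L^p(\nu)$ with equivalent norms. Thus $r_p(G^\nu V)<1$ if and only if $\lambda_p(V\nu)>-1$. By (d), $r_2(G^\nu V)<1$ implies $r_\infty(G^\nu V)<1$. Scaling $V$ gives $r_\infty(G^\nu V)\le r_2(G^\nu V)$. As $G^\nu V$ is similar to $VG^\nu$, Theorem \ref{T:2.4} shows that $G^\nu$ is slow.

(e)$\Rightarrow$(d). If $\lambda_\infty(A)<\lambda_\infty(A-\nu)$, then (e) and \eqref{e:3.3} give $\lambda_\infty(A)=\lambda_2(A)$. So (b) holds for $p=\infty$, and this is the only case that was used to derive (d).

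(a)$\Rightarrow$(e). We may assume $\lambda_\infty(A-\nu)=0$. Let $\Pi=\{\Re z>0\}$. For $z\in\Pi$ put $U_z=U_\eta^{A-\nu-zm}$ and $K_z=U_\nu^{A-\nu-zm}$. By Lemma \ref{L:3.3}(i) these are bounded on every $L^p(\eta)$ and $L^p(\nu)$, respectively. By Lemma \ref{L:3.3}(iii) and the last assertion of Theorem \ref{T:2.4}, the kernel $K_{\Re z}$ is slow. Moreover $K_z=K_{\Re z}[k]$ with $|k|\le1$, and $k$ is symmetric by Lemma \ref{L:3.2} and analytic continuation in $z$. So Lemma \ref{L:2.3} applies to $K_z$.

Fix $\beta>0$ with $\lambda_\infty(A-\beta m)>0$, and put $W=U_\beta$ and $\wt W=U^{A-\beta m}_\eta$. By \eqref{e:3.5}, the operators $I-(\beta-z)Wa$ and $I-Wb$ are invertible on $L^p(\eta)$, with inverses $I+(\beta-z)U_za$ and $I+\wt Wb$, and
$$
\big(I-(\beta-z)Wa\big)(I-U_zb)=I-(\beta-z)Wa-Wb=(I-Wb)\big(I-(\beta-z)\wt Wa\big).
$$
For bounded operators $S$ and $T$ acting in opposite directions between two Banach spaces, $I-ST$ is bijective (surjective) if and only if $I-TS$ is. We use this with the natural maps from $L^p(\eta)$ to $L^p(\nu)$ and to $L^p(m)$. On $L^p(m)$, $p<\infty$, we have $\wt Wa=(\beta-\sL^A_p)^{-1}$, and so $I-(\beta-z)\wt Wa=(z-\sL^A_p)(\beta-\sL^A_p)^{-1}$. We conclude that, for $z\in\Pi$ and $p<\infty$,
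$$
z-\sL^A_p\hbox{ is bijective (surjective)}\iff I-K_z\hbox{ is bijective (surjective) on }L^p(\nu).
$$

Let $O=\Pi\setminus\sigma(\sL^A_2)$. This open set is connected and contains $\beta$, because $\sigma(\sL^A_2)\subset(-\infty,\beta)$. By the equivalence above and Lemma \ref{L:2.3}, $z-\sL^A_1$ is surjective for every $z\in O$. By \eqref{e:2.2}, $O$ contains no boundary point of $\sigma(\sL^A_1)$. As $\beta\notin\sigma(\sL^A_1)$, the set $O$ does not meet $\sigma(\sL^A_1)$.

By analytic continuation, the resolvents of $\sL^A_1$ and $\sL^A_2$ agree on $L^1\cap L^2$ for $z\in O$, and they are symmetric for the bilinear pairing $\int fg\,dm$. By duality and interpolation they define a holomorphic family of bounded operators on $L^p(m)$, $1\le p<\infty$. This family extends the resolvent of $\sL^A_p$ from large $\Re z$ to the connected set $O$. Hence $O$ does not meet $\sigma(\sL^A_p)$. Conversely, suppose that $x>0$ is not in $\sigma(\sL^A_p)$. By duality and interpolation,
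$$
\|(x+i\delta-\sL^A_2)^{-1}\|_{2,2}\le\|(x+i\delta-\sL^A_p)^{-1}\|_{p,p},
$$
and the right side stays bounded as $\delta\downarrow0$. So $x\notin\sigma(\sL^A_2)$. Finally $\sigma(\sL^A_\infty)=\sigma(\sL^A_1)$. \qed

The next theorem extends \cite[Theorem 4.2]{C3}.

\begin{thm}\label{T:4.2}
Let $A$ be the functional of a triple $(u,\mu,F)$ with $\mu_{\<u\>}+\mu^++\mu_{F^+}\in\bS(X)$.
\begin{description}
\item{\rm (i)} $\lambda_\infty(A)\ge\min\{\lambda_2(A),0\}$, so $\lambda_p(A)$ is independent of $p\in[1,\infty]$ if $\lambda_2(A)\le0$. Moreover, $\sigma(\sL^A_p)\cap\{\Re z>0\}$ is independent of $p$.
\item{\rm (ii)} If $X$ is conservative and the $m$-essential infimum of $G_1\nu_-$ is zero, then $\lambda_\infty(A)=\min\{\lambda_2(A),0\}$. In this case $\lambda_p(A)$ is independent of $p$ if and only if $\lambda_2(A)\le0$.
\end{description}
\end{thm}

\pf (i) Apply Theorem \ref{T:4.1}(c) and (e) to $\nu=c\nu_+$, where $c$ is chosen by Lemma \ref{L:3.1} so that $\lambda_\infty(A-\nu)\ge0$.

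(ii) Since $\E_x[M^u_t]=0$, Jensen's inequality gives
$$
T^A_t1(x)\ge\exp\big(-2\|u\|_\infty-\E_x[A^{\nu_-}_t]\big)\ge\exp\big(-2\|u\|_\infty-e^tG_1\nu_-(x)\big).
$$
So $\|T^A_t\|_{\infty,\infty}\ge e^{-2\|u\|_\infty}$ for all $t$, and $\lambda_\infty(A)\le0$. Combine this with (i). \qed

\begin{thm}\label{T:4.3}
The following are equivalent.
\begin{description}
\item{\rm (a)} $m\in\bS(X)$.
\item{\rm (b)} $\sigma(\sL^A_p)$ is independent of $p\in[1,\infty]$ for every admissible $A$.
\item{\rm (c)} $\lambda_p(A)$ is independent of $p\in[1,\infty]$ for every admissible $A$.
\item{\rm (d)} $\lambda_\infty(Vm)=\lambda_2(Vm)$ for every bounded Borel function $V\ge0$.
\item{\rm (e)} $\bS(X)=\K(X)$.
\end{description}
These conditions hold if the transition kernel $T^0_{t_0}$ is slow for some $t_0>0$.
\end{thm}

\pf Theorem \ref{T:4.1}(e) with $\nu=nm$, $n\to\infty$, shows that (a) implies (b). By \eqref{e:3.3}, (b) implies (c). Clearly (c) implies (d), and (e) implies (a). The implication (d)$\Rightarrow$(a) of Theorem \ref{T:4.1} shows that (d) implies (a) and that (c) implies (e). Finally, for bounded $V$ we have $T^{Vm}_{t_0}=T^0_{t_0}[k]$ with $k$ bounded and symmetric, and $r_p(T^{Vm}_{t_0})=e^{-t_0\lambda_p(Vm)}$. If $T^0_{t_0}$ is slow, Lemma \ref{L:2.3} gives (d). \qed

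\begin{thm}\label{T:4.4}
\begin{description}
\item{\rm (i)} $\bS(X)$ is a convex cone. If $\nu\in\bS(X)$ and $0\le\nu'\le\nu$, then $\nu'\in\bS(X)$.
\item{\rm (ii)} $\K_\infty(X^{(1)})\subset\bS(X)$.
\item{\rm (iii)} If $m(E)<\infty$ and $T^0_{t_0}$ is bounded from $L^2(m)$ to $L^\infty(m)$ for some $t_0>0$, then $m\in\bS(X)$.
\end{description}
\end{thm}

\pf (i) If $\nu_1$ and $\nu_2$ satisfy Theorem \ref{T:4.1}(b), then so does $\nu_1+\nu_2$, because $\lambda_2(A-\nu_1)\ge\lambda_2(A)$. Condition (d) of that theorem passes from $\nu$ to $\nu'$.

(ii) Let $\nu\in\K_\infty(X^{(1)})$, $V\in\sG$ and $T=V^{1/2}G^\nu V^{1/2}$. By symmetry,
$$
\int_B|Tf|\,d\nu\le\|V\|_\infty\,\|f\|_{L^1(\nu)}\,\sup_xG_1(\1_B\nu)(x)
$$
for every Borel set $B$. So the image under $T$ of the unit ball of $L^1(\nu)$ is uniformly integrable and tight. By the Dunford-Pettis theorems, $T$ is weakly compact and $T^2$ is compact on $L^1(\nu)$. Hence the nonzero points of the $L^1$-spectrum of $T$ are isolated. Away from these points, the $L^1$- and $L^2$-resolvents agree on $L^1\cap L^2$ for $|z|>r_2(T)$, by analytic continuation. The Riesz projection of a spectral point with $|z|>r_2(T)$ would therefore vanish on a dense set, which is impossible. Thus $r_\infty(T)=r_1(T)\le r_2(T)$, and Theorem \ref{T:2.4} applies.

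(iii) For bounded $V$, the operator $T^{Vm}_{t_0}$ is bounded from $L^2$ to $L^\infty$. So $\|T^{Vm}_{t_0+t}1\|_\infty\le c\,m(E)^{1/2}e^{-t\lambda_2(Vm)}$, which gives Theorem \ref{T:4.3}(d). \qed

\begin{remark}\rm
(i) Theorems \ref{T:4.3} and \ref{T:4.4} contain \cite[Theorems 4.1 and 4.3]{C3}, and Theorems \ref{T:4.2} and \ref{T:4.4} contain \cite[Theorem 4.2]{C3}. For part (ii) of the latter, recall that $X$ is transient in \cite{C3}. If it is also conservative, then $m(E)=\infty$. Since $\int G_1(\1_K\nu)\,dm\le\nu(K)$, the essential infimum of $G_1\nu$ is then zero for every Green-tight $\nu$.

(ii) The condition on $\nu_-$ in Theorem \ref{T:4.2}(ii) is sharp as well. Suppose that $\nu\in\K(X)$ and $G_1\nu\ge c>0$ a.e. For some $t$ we then have $\E_x[A^\nu_t]\ge c/2$ a.e., while $\E_x[(A^\nu_t)^2]$ is bounded. Hence $\|T^{-\nu}_t\|_{\infty,\infty}<1$ and $\lambda_\infty(-\nu)>0$.
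\end{remark}

\section{Examples}\label{S:5}

We verify slowness with the following test.

\begin{lemma}\label{L:5.1}
Let $P(x,dy)=g(x,y)\nu(dy)$ be a symmetric kernel. Suppose that for every $\eps>0$ there is a jointly measurable function $(z,x)\mapsto w_z(x)\ge0$ with
$$
\sup_z\|w_z\|_1<\infty,\qquad Dw_z\le\eps w_z,\qquad\sup_z\big\|(g(\cdot,z)-w_z)^+\big\|_1\le\eps/2 .
$$
Then $P$ is slow.
\end{lemma}

\pf The operator $Sf(x)=\int(g(x,z)-w_z(x))^+f(z)\nu(dz)$ has norm at most $\eps/2$ on $L^1$. Given $f\in L^1$, put $v=\sum_{n\ge0}\eps^{-n}S^n|f|$ and $\bar v=\int w_z\,v(z)\nu(dz)$. Both are integrable, $D\bar v\le\eps\bar v$, and $Dv\le Pv\le\bar v+Sv\le\bar v+\eps v$. So $w=v+\bar v/\eps$ satisfies $w\ge|f|$ and $Dw\le2\eps w$. \qed

\noindent{\bf Example 5.1 (Stable-like processes on $d$-sets).}
Let $E\subset\bR^n$ and suppose that $m(B(x,r))\le cr^d$ for all $x\in E$ and $r>0$. Suppose that $T^0_1$ has a density
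$$
g(x,y)\le c\,(1+|x-y|)^{-d-\alpha}\qquad\hbox{for some }0<\alpha<2.
$$
By \cite{CK}, this holds for the $\alpha$-stable-like processes on global $d$-sets considered in \cite[Example 5.1]{C3}. Put $\gamma=\alpha/2$ and $\psi_z(x)=(R+|x-z|)^{-d-\gamma}$, where $R\ge1$. Then $\|\psi_z\|_1$ and $\int|x-y|^\gamma g(x,y)m(dy)$ are bounded uniformly in $x$, $z$ and $R$.

Write $\ell=R+|x-z|$. If $|y-x|\le\ell/2$, then $(\psi_z(y)-\psi_z(x))^+\le c_1(|x-y|/\ell)^\gamma\psi_z(x)$. If $|y-x|>\ell/2$, then $g(x,y)\le c_1\ell^{-d-\alpha}=c_1\ell^{-\gamma}\psi_z(x)$. Hence $D\psi_z\le c_2R^{-\gamma}\psi_z$. Choose $R$ with $c_2R^{-\gamma}\le\eps$, and then $C$ with $g(\cdot,z)\le C\psi_z$ for all $z$. Lemma \ref{L:5.1} with $w_z=C\psi_z$ shows that $T^0_1$ is slow. By Theorem \ref{T:4.3} and Lemma \ref{L:3.1}, the spectral bound and the spectrum are independent of $p$ for every triple with $\nu_+\in\K(X)$.

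\bigskip

\noindent{\bf Example 5.2 (L\'evy processes and symmetric diffusions).}
Let $\nu$ be Lebesgue measure on an open set $E\subset\bR^n$. {\em A symmetric kernel with density $g(x,y)\le j(x-y)$, where $0\le j\in L^1(\bR^n)$, is slow.} (For the known spectral theory of such convolution-dominated operators, see \cite{BB} and the references there.) To see this, choose $R$ so that $j_R=j\1_{\{|x|>R\}}$ has $\|j_R\|_1<\eps/2$, and $\delta>0$ so that $(e^{\delta R}-1)\|j\|_1\le\eps/2$. The function
$$
\psi=\sum_{i\ge0}(2/\eps)^i\,j_R^{*i}*e^{-\delta|\cdot|}
$$
is positive, bounded and integrable. It satisfies $\psi(y)\le e^{\delta|x-y|}\psi(x)$ and $j_R*\psi\le(\eps/2)\psi$. Splitting the integral that defines $D$ at $|x-y|=R$, we get $Dw_z\le\eps w_z$ for $w_z=C\psi(\cdot-z)$. Since $\|(j-C\psi)^+\|_1\to0$ as $C\to\infty$, Lemma \ref{L:5.1} applies.

Thus the conditions of Theorem \ref{T:4.3} hold for every symmetric L\'evy process that has a density at some time, and for its part in any open set. This extends the $L^p$-independence result of \cite{KMPW} to all admissible perturbations and to the whole spectrum. By Aronson's Gaussian upper bound \cite{Ar}, they also hold for the uniformly elliptic diffusions of \cite[Example 5.2]{C3}.

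The density assumption cannot simply be omitted. There is a symmetric probability measure $\pi$ on $\bR$ whose convolution powers are mutually singular \cite[Section 5.3]{Ru}. The operator $Sf=\pi*f$ then satisfies $\|e^{itS}\|_{1,1}=e^t$ for $t>0$, so its $L^1$-spectrum is not real. By Theorem \ref{T:4.3}, the compound Poisson process with generator $S-I$ has a bounded potential $V$ with $\lambda_\infty(Vm)<\lambda_2(Vm)$.

\bigskip

\noindent{\bf Example 5.3 (Horospheres).}
Let $X$ be the diffusion generated by the Laplace-Beltrami operator on the hyperbolic space $\{(x,y):x\in\bR^{n-1},\,y>0\}$, $n\ge2$. It is conservative and $\lambda_2(0)=(n-1)^2/4>0$, so $m\notin\bS(X)$. Let $\nu$ be the surface measure of the horosphere $\{y=1\}$, which is Lebesgue measure on $\bR^{n-1}$. The logarithm of the last coordinate of $X$ is a Brownian motion with drift, and $A^\nu$ is a multiple of its local time at $0$. Hence $\nu\in\K(X)$, and $G_1\nu(x,y)\to0$ as $y\to0$.

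Horizontal translations are isometries, so $G^\nu$ is convolution with an integrable function on $\bR^{n-1}$. By Example 5.2, $\nu\in\bS(X)$. By translation invariance, $\nu$ is not Green-tight. Thus
$$
\K_\infty(X^{(1)})\subsetneq\bS(X)\subsetneq\K(X).
$$
Theorem \ref{T:4.2} gives $\lambda_\infty(V\nu)=\min\{\lambda_2(V\nu),0\}$ for every bounded Borel function $V$ on the horosphere. If $V\ge0$, Theorem \ref{T:4.1}(c) gives $\lambda_p(V\nu)=\min\{\lambda_2(V\nu),\lambda_p(0)\}$ for all $p\in[1,\infty]$.

\end{document}
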